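\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}%
{\baselineskip}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fI}{\mathfrak{i}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
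\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\La}{\Lambda}
\newcommand{\tens}{\otimes}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Str}{Str}

\title{Frobenius Descent for Regular Morphisms of Formal Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Berthelot's Frobenius descent theorem for every \emph{regular}
morphism of locally noetherian formal schemes, and thus for every formally
smooth one. The relative Frobenius need not be finite, there need not be a
$p$-basis, and the stratified modules need not be coherent or
quasi-nilpotent. In Crew's setting of quasi-smooth morphisms the relative
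Frobenius is always finite, so that his descent theorems hold
unconditionally. Finally we show that over a discrete valuation ring,
Berthelot's ramification bound for descent without a global lifting of
Frobenius is optimal at every level.
\end{abstract}

\section*{Introduction}

Berthelot's Frobenius descent theorem \cite[Th.~2.3.6]{B2} says that if $F$
lifts the relative $p^s$th power Frobenius of a smooth morphism, then $F^*$
is an equivalence from arithmetic $\D$-modules of level $m$ to those of
level $m+s$. Crew \cite{Cr} extended the theory of these modules to
\emph{quasi-smooth} morphisms of formal schemes, those which are formally
smooth and stay noetherian after any noetherian base change. He obtained
Frobenius descent under the further hypothesis that the relative Frobenius
is finite \cite[\S4.5]{Cr}. He checked this hypothesis for morphisms
formally of finite type, and left open whether it always holds
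\cite[\S2.2]{Cr}. Caro \cite[\S4]{Ca} has carried Berthelot's proof over to
schemes locally of formal finite type with finite $p$-bases, and Langer and
Zhang \cite{LZ} treat Cartier descent on regular $F$-finite schemes. In all
of these results the Frobenius is finite.

In this paper we remove all finiteness conditions on the morphism. Call a
morphism $\cX\to\cS$ of locally noetherian formal schemes \emph{regular} if
it is flat with geometrically regular fibers; any formally smooth morphism is
regular. Our main result, theorem \ref{thm:main}, is that \emph{for any
regular $\cX\to\cS$ and any lifting $F:\cX\to\cX'$ of the relative $p^s$th
power Frobenius modulo an $m$-PD-ideal of $\cS$, the functor
\[
  F^*:\Str^{(m)}(\cX'/\cS)\longrightarrow\Str^{(m+s)}(\cX/\cS)
\]
is an equivalence.} Here $\Str^{(m)}$ is the category of pro-quasicoherent
modules with an $m$-PD-stratification. In the quasi-smooth case it is the
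category of pro-quasicoherent $\hat\D^{(m)}$-modules. In general one has to
use stratifications: a regular morphism may have no differential operators
of positive order, and the statement for modules over the ring of operators
is then false (example \ref{ex:dvr}).

The theorem applies, for instance, to the Cohen ring $C$ of any field $k$ of
characteristic $p$, relative to $\bZ_p$. It also applies to $C[[t]]$ with
the $p$-adic topology, although $k[[t]]$ need not have a $p$-basis
\cite[Ex.~3.8]{KN}, and to all regular $\bF_p$-schemes, excellent or not.
Regularity cannot be weakened to flatness with regular fibers (example
\ref{ex:sing}). We do not know whether Frobenius descent conversely implies
regularity.

The plan of the proof is Berthelot's: the stratification gives a descent
datum for $F$, and one descends first the module and then its
stratification. When $F$ is finite, the diagonal of $\cX\times_{\cX'}\cX$ is
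defined by an ideal that is nilpotent modulo any ideal of definition, and
both steps are cases of flat descent. In general this ideal is only a
nilideal, and a stratification gives only a descent datum on the
infinitesimal neighborhoods of the diagonal. The main work is to show that
such data are still effective, although the rings involved are not
noetherian and there are no local coordinates.

In \S\ref{sec:regular} we adapt to formal schemes the Radu--Andr\'e theorem
on the flatness of the relative Frobenius, and describe its fibers. The
answer to Crew's question is a corollary: \emph{the relative Frobenius of a
quasi-smooth morphism is finite.} For ordinary schemes this corollary also
follows from a criterion of Fogarty, whose history is explained in
\cite[\S2]{CS}. In \S\ref{sec:inf} we prove a substitute for the Artin--Rees
lemma along the diagonal, and use it to reduce infinitesimal descent to the
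fibers of $F$. Stratifications are introduced in \S\ref{sec:strat}, and the
descent theorem is proven in \S\ref{sec:descent}.

We end by asking when the lifting $F$ is needed. Over a complete discrete
valuation ring with algebraically closed residue field and $v(p)=1$, suppose
the Frobenius is given only modulo $\varpi$. Berthelot's gluing argument
yields descent when $v(\varpi)>1/(p^m(p-1))$. We show in theorem
\ref{thm:sharp} that \emph{whenever this inequality fails there are elliptic
curves for which the two categories are not equivalent as linear tensor
categories.} This includes the case $p=2$, $m=0$ over the Witt vectors.

\bigskip

\noindent\textit{Notation and Conventions.}
We fix a prime $p$ and $q=p^s$ with $s\ge1$, and write $\phi$ for the $q$th
power map of an $\bF_p$-algebra. Formal schemes are locally noetherian, and
$p$ is topologically nilpotent on them. Tensor products and modules of
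differentials are not completed. The ideal generated by the $n$th powers of
the elements of an ideal $I$ is $I^{(n)}$. The factors of a tensor product of
rings are numbered from $0$, and $a_i$ is the element $a$ placed in the $i$th
factor. Multi-indices have finite support, and $K<q$ means that all entries
of $K$ are less than $q$.

Filtrations are decreasing, with $\Fil^kN=N$ for $k\le0$. A tensor product of
filtered modules is filtered by the images of $\sum_{i+j=k}\Fil^i\tens\Fil^j$.
A \emph{tensor equivalence} is a symmetric monoidal equivalence.

\section{Regular Morphisms}\label{sec:regular}

\subsection{Two lemmas on flatness.}
Both lemmas are of a standard kind. We give proofs since we need them with no
finiteness hypotheses.

\begin{lemma}\label{lem:dev}
Let $R$ be a noetherian ring, $C$ an $R$-algebra and $L$ a complex of flat
$C$-modules. Call a $C$-module $N$ \emph{acyclic} if $H_i(L\tens_CN)=0$ for
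all $i>0$. If for every prime $\fp\subset R$ all $C\tens_R\kappa(\fp)$-modules
are acyclic, then all $C$-modules are acyclic.
\end{lemma}
\begin{proof}
Acyclic modules are stable under extensions, filtered colimits and kernels of
surjections. If the lemma is false, let $\fp$ be maximal among the ideals of
$R$ that kill some non-acyclic module $N$. It is prime: if $ab\in\fp$ and
$a,b\notin\fp$, then $aN$ and $N/aN$ would be acyclic. The kernel and
cokernel of $N\to N\tens_R\kappa(\fp)$ are filtered unions of submodules
killed by ideals larger than $\fp$, so they are acyclic. Then the image is
acyclic, and so is $N$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:gr}
Let $U'\to U$ be a homomorphism of filtered rings such that $\gr U$ is flat
over $\gr U'$. For any filtered $U'$-module $N$ the natural map
\[
  \gr N\tens_{\gr U'}\gr U\to\gr(N\tens_{U'}U)
\]
is bijective.
\end{lemma}
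\begin{proof}
Choose a resolution $L\to N$ by direct sums of copies of $U'$ with shifted
filtrations, exact on each $\Fil^k$. To get one, take a generator of degree
$j$ for each element of $\Fil^jN$, $j\ge0$, give the kernel the induced
filtration, and repeat. Then $\gr L$ is a free resolution of $\gr N$. If
$E=L\tens_{U'}U$, the complex $\gr E=\gr L\tens_{\gr U'}\gr U$ is a
resolution of $\gr N\tens_{\gr U'}\gr U$. By induction on $k$, the complex
$E/\Fil^k$ has no homology in positive degrees, so that
\[
  0\to H_0(\gr^kE)\to H_0(E/\Fil^{k+1})\to H_0(E/\Fil^k)\to0
\]
is exact. Since $H_0(E/\Fil^k)=(N\tens_{U'}U)/\Fil^k$, the lemma follows.
\end{proof}

\subsection{Differentials.}
By \cite[$0_{IV}$ 19.7.1, 22.5.8]{EGA}, a local homomorphism of noetherian
local rings is formally smooth for the topologies of the maximal ideals if
and only if it is flat with geometrically regular closed fiber. This property
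depends only on the completions.

\begin{defn}
A morphism $f:\cX\to\cS$ is \emph{regular} if $\cO_{f(x)}\to\cO_x$ has this
property for all $x\in\cX$.
\end{defn}

For schemes this is the usual notion, and a formally smooth morphism of
formal schemes is regular. A morphism $\Spf A\to\Spf R$ is regular if and
only if $R_\fp\to A_\fq$ has the above property for every \emph{open} prime
$\fq\subset A$ with inverse image $\fp$. Then $A$ is flat over $R$, since its
maximal ideals are open. Nothing is assumed about the fibers of $R\to A$ at
the other primes.

\begin{prop}\label{prop:omega}
Suppose $\Spf A\to\Spf R$ is regular, and let $\La$ be the quotient of $A$ by
an open ideal.
\begin{enumerate}
\item[(i)] The $\La$-module $\Omega=\La\tens_A\Omega^1_{A/R}$ is flat.
\item[(ii)] If $\fI$ is the kernel of the multiplication
$U=\La\tens_RA^{\tens r}\to\La$, then
$\Sym_\La(\Omega^{\oplus r})\to\gr_\fI U$ is an isomorphism.
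\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $L_{A/R}$ be the cotangent complex, $\fq$ an open prime over $\fp$,
and $k=\kappa(\fp)$. The geometrically regular $k$-algebra $O=A_\fq\tens_Rk$
is a filtered colimit of smooth $k$-algebras \cite[07GC]{St}, so $L_{O/k}$ is
a flat module in degree $0$. By flat base change,
$L_{A/R}\tens_A\kappa(\fq)\simeq L_{O/k}\tens_O\kappa(\fq)$ has no higher
homology. Lemma \ref{lem:dev} gives $H_1(L_{A/R}\tens_AN)=0$ for all
$\La$-modules $N$. Hence $N\mapsto\Omega\tens_\La N$ is exact.

(ii) Suppose first $r=1$. The map is surjective, and we must show that
$\Sym^n\Omega\to U/\fI^{n+1}$ is injective. By primary decomposition $\La$
embeds in a finite product of artinian rings $C=\La_\fq/\fq^e\La_\fq$. Since
$\Sym^n\Omega$ is flat, it suffices to prove injectivity after tensoring with
each $C$. Let $E$ be the quotient of $\Sym_C(C\tens_\La\Omega)$ by the terms
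of degree $>n$. By formal smoothness, the $R$-homomorphism $a\mapsto a+da$
from $A_\fq$ to $C\oplus(C\tens_\La\Omega)$ lifts to $E$. The lifting induces
$C\tens_\La U/\fI^{n+1}\to E$, and the composite
$C\tens_\La\Sym^n\Omega\to E$ is the natural inclusion.

For general $r$, the filtered ring $U$ is the tensor product over $\La$ of
$r$ copies of the ring just treated. We apply lemma \ref{lem:gr} repeatedly,
with the trivial filtration on $\La$.
\end{proof}

\subsection{The relative Frobenius.}\label{sec:frob}
Let $\fa\subset\cO_\cS$ be a topologically nilpotent coherent ideal
containing $p$. Reduction modulo $\fa$ of a formal scheme, ring or module is
denoted by a subscript $0$. We write $X_0^{(q)}$ for the base change of $X_0$
by the $q$th power Frobenius of $S_0$. A \emph{lifting of Frobenius} is an
$\cS$-morphism $F:\cX\to\cX'$ together with an identification of its
reduction with the relative Frobenius $F_{X_0/S_0}:X_0\to X_0^{(q)}$. It is
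adic and a homeomorphism.

Locally $F$ is given by a homomorphism $F:A'\to A$ of adic $R$-algebras. The
ring $A'_0$ is the completion of $A^\circ=A_0\tens_{R_0,\phi}R_0$ along a
finitely generated ideal $\fj$, and $\fj A_0$ is an ideal of definition. For
$a\in A$ we denote by $a'$ any element of $A'$ lifting $a\tens1$. Then
\begin{equation}\label{eq:lift}
  F(a')\in a^q+\fa A .
\end{equation}
A \emph{$q$-basis} of an algebra over a field $\kappa$ of characteristic $p$
is a family $(x_\nu)$, possibly infinite, such that $x_\nu^q\in\kappa$ and the
monomials $x^K$ with $K<q$ form a basis over $\kappa$.

\begin{prop}\label{prop:frob}
Suppose $\cX\to\cS$ is regular.
\begin{enumerate}
\item[(i)] $X_0^{(q)}$ is locally noetherian.
\item[(ii)] Any lifting of Frobenius $F:\cX\to\cX'$ is faithfully flat, and
$\cX'\to\cS$ is regular.
\item[(iii)] In the affine case, let $\fq\subset A$ be an open prime and
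$\kappa$ the residue field of its inverse image in $A'$. If $x_\nu\in A$ are
such that the $dx_\nu$ form a basis of $\Omega^1_{A/R}\tens_A\kappa(\fq)$,
then $(x_\nu)$ is a $q$-basis of $G=A\tens_{A'}\kappa$ over $\kappa$.
\end{enumerate}
\end{prop}
\begin{proof}
We work locally. The Radu--Andr\'e theorem \cite{Ra,An} says that a regular
homomorphism of noetherian $\bF_p$-algebras has flat relative Frobenius.

Let $k$ be a residue field of $R_0$ and $N$ a module over
$(A^\circ/\fj^n)\tens_{R_0}k$. As $A_0$ and $A^\circ$ are flat over $R_0$,
\[
  \Tor_i^{A^\circ}(A_0,N)=\Tor_i^{A^\circ\tens k}(A_0\tens k,N).
\]
This $A_0\tens k$-module is supported at open primes. At these $A_0\tens k$
is geometrically regular over $k$, hence flat over $A^\circ\tens k$, and so
the module vanishes for $i>0$. Lemma \ref{lem:dev}, applied over $R_0$, shows
that $A^\circ/\fj^n\to A_0/\fj^nA_0$ is flat. It is bijective on spectra, so
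it is faithfully flat and $A^\circ/\fj^n$ is noetherian. Therefore the
completion $A'_0$ of $A^\circ$ is noetherian, which is (i), and $A'_0\to A_0$
is flat by the local criterion.

Since $A$ is flat over $R$, the criterion of flatness by fibers
\cite[00MP]{St} now shows that $A$ is flat over $A'$ and that $A'$ is flat
over $R$. Geometric regularity descends along flat local homomorphisms, and
(ii) follows.

In (iii), $G$ is an artinian local ring with residue field $E=\kappa(\fq)$,
and $G^q\subset\kappa$. The subring $G_1=\kappa[x_\nu]$ is local, with
nilpotent maximal ideal $\fn$ and residue field $E_1\subset E$, and
$\Omega^1_{G/G_1}\tens_GE=0$. Thus $\Omega^1_{E/E_1}=0$, so that
$E=E_1E^p=E_1E^q=E_1$. Then $G/\fn G$ is an artinian local $E$-algebra with
residue field $E$ and zero cotangent space, so it equals $E$. Hence
$G=G_1+\fn G$, and $G=G_1$.

It remains to show that $\dim_\kappa\kappa[x_1,\dots,x_d]\ge q^d$ for any $d$
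members of the family. Choose an $R$-derivation
$A_\fq\to\bigoplus_{\nu\le d}E\xi_\nu$ sending $x_\nu$ to $\xi_\nu$ for
$\nu\le d$. By formal smoothness it is the linear term of a continuous
$R$-homomorphism
\[
  \psi:A_\fq\to E[\xi_1,\dots,\xi_d]/(\xi_1^q,\dots,\xi_d^q)
\]
lifting the residue map. All $q$th powers in the target are constants, so by
continuity $\psi F$ is the natural map $A'\to\kappa\subset E$. Thus $\psi$
induces a $\kappa$-homomorphism on $G$. The $\psi(x_\nu)$ generate the target
as an $E$-algebra, and the inequality follows.
\end{proof}

\begin{cor}\label{cor:finite}
If $\cX\to\cS$ is quasi-smooth, then $F_{X_0/S_0}$ and all of its liftings
are finite and locally free.
\end{cor}
\begin{proof}
Let $J'\subset A'$ be an ideal of definition, $\La'=A'/J'$ and $\La=A/J'A$.
The flat module $\La\tens_A\Omega^1_{A/R}$ is finitely generated, since
$A\hat\tens_RA$ is noetherian \cite[\S2.1]{Cr}. Locally, then, it has a basis
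$dx_1,\dots,dx_d$. The monomials $x^K$ with $K<q$ define a map
$(\La')^{q^d}\to\La$ of flat $\La'$-modules, which is bijective on all fibers
by (iii). Lemma \ref{lem:dev}, applied to this map as a complex in degrees
$2$ and $1$, shows that it is bijective. By completeness $A$ is finite over
$A'$, and it is flat by (ii).
\end{proof}

\section{Infinitesimal Descent}\label{sec:inf}

In this section $\Spf A\to\Spf R$ is regular, $F:A'\to A$ is a lifting of
Frobenius, and $J'\subset A'$ is an ideal of definition. We set $\La'=A'/J'$
and $\La=A/J'A$. Then $\La'\to\La$ is faithfully flat, and $\fa$ is nilpotent
in both rings. Put
\[
  B(r)=\La^{\tens_R(r+1)},\qquad B'(r)=(\La')^{\tens_R(r+1)},\qquad
  T(r)=\La^{\tens_{\La'}(r+1)},
\]
and let $I(r)\subset B(r)$ and $I'(r)\subset B'(r)$ be the diagonal ideals.
Thus $T(r)=B(r)/I'(r)B(r)$. A hat on a $B(r)$-module denotes its $I(r)$-adic
completion.

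\subsection{Exactness of completion.}
Let $B''(r)=\La\tens_R(\La')^{\tens r}$, so that $B''(r)/I'(r)B''(r)=\La$.

\begin{prop}\label{prop:AR}
The functor $N\mapsto(N\tens_{B''(r)}B(r))^\wedge$ is exact on the category
of $B''(r)$-modules killed by a power of $I'(r)$. The same is true with
$B'(r)$ in place of $B''(r)$.
\end{prop}
\begin{proof}
The second statement follows from the first, as $B''(r)$ is flat over
$B'(r)$. The idea is to choose weights for which $F$ degenerates to the
Frobenius of a symmetric algebra. Let
\[
  U=\La\tens_RA^{\tens r},\qquad U'=\La\tens_R(A')^{\tens r},
\]
and let $\fI$, $\fI'$ be the kernels of their augmentations to $\La$. Set
$\Omega=\La\tens_A\Omega^1_{A/R}$ and $\Omega'=\La\tens_{A'}\Omega^1_{A'/R}$.
Proposition \ref{prop:omega} applies to both $A$ and $A'$. With the flatness
of $\La'\to\La$, it shows that $\gr_\fI U$ and $\gr_{\fI'}U'$ are the
symmetric algebras of the flat modules $\Omega^{\oplus r}$ and
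$(\Omega')^{\oplus r}$. Now define
\[
  \Fil^kU=\sum_{qi+j\ge k}\fa^i\fI^j,\qquad
  \Fil^kU'=\sum_{qi+qj\ge k}\fa^i(\fI')^j .
\]
These are the tensor product filtrations on $\La\tens_\La U$ and
$\La\tens_\La U'$, where the first factor is filtered by
$\fa^{\lceil k/q\rceil}\La$ and the second by $\fI^k$, resp.\
$(\fI')^{\lceil k/q\rceil}$. By lemma \ref{lem:gr},
\[
  \gr U=\gr_\fa\La\tens_{\La_0}\Sym(\Omega_0^{\oplus r}),\qquad
  \gr U'=\gr_\fa\La\tens_{\La_0}\Sym((\Omega'_0)^{\oplus r}),
\]
with $\Omega_0$ in degree $1$ and $\Omega'_0$ in degree $q$.

A derivation of $A'_0$ or $A^\circ$ into a $\La_0$-module $E$ kills a power
of $\fj$. Hence
\[
  \Der_{R_0}(A'_0,E)=\Der_{R_0}(A^\circ,E)=\Der_{R_0}(A_0,\phi_*E).
\]
In other words $\Omega'_0=\phi^*\Omega_0$, with $da'$ corresponding to
$1\tens da$. In particular the elements $a'_i-F(a')_0$ generate $\fI'$ modulo
$\fa\fI'+(\fI')^2$, and therefore modulo $\fa\fI'+(\fI')^q$. By
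\eqref{eq:lift} and the binomial formula, their images in $U$ satisfy
\begin{equation}\label{eq:xi}
  F(a')_i-F(a')_0\in(a_i-a_0)^q+\fa\fI .
\end{equation}
It follows that $U'\to U$ respects the filtrations. Since
$\fa\fI\subset\Fil^{q+1}U$, the map $\gr U'\to\gr U$ is a base change of
\[
  \Sym(\phi^*E)\to\Sym(E),\qquad 1\tens\omega\mapsto\omega^q,
\]
for $E=\Omega_0^{\oplus r}$. This map is flat if $E$ is free of finite rank.
By Lazard's theorem a flat module is a filtered colimit of such modules, so
$\gr U$ is flat over $\gr U'$.

Let $0\to N_1\to N_2\to N_3\to0$ be an exact sequence of modules as in the
statement. Filter $N_2$ by the $(\Fil^kU')N_2$, and give $N_1$ and $N_3$ the
induced and quotient filtrations. The graded sequence is exact. By lemma
\ref{lem:gr} and flatness, so is the sequence of the $\gr(N_j\tens_{U'}U)$,
and hence that of the $(N_j\tens_{U'}U)/\Fil^k$ for every $k$. The transition
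maps are surjective, so the limit is exact too.

Finally $N_j\tens_{U'}U=N_j\tens_{B''(r)}B(r)$. The filtration of $N_j$ is
finite and $\fa$ is nilpotent in $U$, so $\Fil$ defines the $I(r)$-adic
topology on this module.
\end{proof}

Two special cases will be used. First, $M\mapsto(M\tens_\La T(r))^\wedge$ is
exact on all $\La$-modules, where $\La$ acts on $T(r)$ through the factor
$0$. Second, if $\fa M=0$, the proof shows that
\begin{equation}\label{eq:grT}
  \gr_{I(r)}(M\tens_\La T(r))=
  M\tens_{\La_0}\Sym(\Omega_0^{\oplus r})/(\omega^q:\omega\in\Omega_0^{\oplus r}).
\end{equation}

\subsection{The completed Amitsur complex.}
We write $p_i^*$ and $p_{ij}^*$ for extension of scalars along the inclusions
of the indicated factors, and $\chi_{ij}$ for $p_{ij}^*\chi$.

\begin{defn}
An \emph{infinitesimal descent datum} on a $\La$-module $M$ is a compatible
system of linear maps $\chi:p_1^*M\to p_0^*M$ over the rings
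$T(1)/I(1)^{n+1}$, equal to the identity for $n=0$, such that
$\chi_{01}\chi_{12}=\chi_{02}$ over all $T(2)/I(2)^{n+1}$.
\end{defn}

The maps $\chi$ are invertible, since $\chi_{01}\chi_{10}=1$. They are
determined by
\[
  \theta:M\to(M\tens_\La T(1))^\wedge,\qquad\theta(x)=\chi(p_1^*x).
\]
An element $x$ is \emph{horizontal} if $\theta(x)=x\tens1$. The horizontal
elements form a $\La'$-module $H(M)$. By proposition \ref{prop:AR}, the
kernel and cokernel of a morphism of modules with infinitesimal descent data
inherit such data, and $H(M_1)=M_1\cap H(M)$ for any subobject
$M_1\subset M$. For a $\La'$-module $N$, the module $N\tens_{\La'}\La$ has a
canonical datum.

\begin{lemma}\label{lem:field}
Let $\kappa$ be the residue field of a prime of $\La'$ and $M$ a module over
$G=\La\tens_{\La'}\kappa$. Then $M\tens_\La T(r)$ injects into its
completion, and any infinitesimal descent datum on $M$ comes from an ordinary
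descent datum for $\kappa\to G$.
\end{lemma}
\begin{proof}
By proposition \ref{prop:frob}, $G$ has a $q$-basis $(x_\nu)$. With
$\xi_\nu=1\tens x_\nu-x_\nu\tens1$ we have
$M\tens_\La T(1)=M[\xi_\nu]/(\xi_\nu^q)$, filtered by total degree. There is
a similar description for all $r$, whence the injectivity.

Write $\theta(x)=\sum_{K<q}\partial_K(x)\xi^K$. This sum has finitely many
nonzero terms in each degree. The cocycle condition reads
\[
  \sum_{K,L}\partial_K\partial_L(x)\,\xi^K\eta^L
  =\sum_K\partial_K(x)\,(\xi+\eta)^K,
\]
so $\partial_{K+L}=\partial_K\partial_L$ when $K$ and $L$ have disjoint
supports. Thus if a monomial $\xi^K$ occurs in $\theta(x)$, so does each of
its factors $\xi_\nu^{k_\nu}$. These have degree $<q$, so there are only
finitely many of them. Hence $\theta(x)$ is a finite sum. The cocycle
condition holds before completion, by the injectivity for $r=2$.
\end{proof}

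For a $\La'$-module $N$, let $C^r(N)=N\tens_{\La'}T(r)$ be the Amitsur
complex. It is a resolution of $N$ by faithful flatness.

\begin{prop}\label{prop:amitsur}
For every $\La'$-module $N$ the sequence
\[
  0\to N\to C^0(N)\to\hat C^1(N)\to\hat C^2(N)
\]
is exact.
\end{prop}
\begin{proof}
The functors $C^r$ and $\hat C^r$ are exact. Hence the class of $N$ for which
$C^1(N)\to\hat C^1(N)$ is injective is stable under submodules, extensions
and filtered unions. It contains the residue fields by lemma \ref{lem:field}.
As $\La'$ is noetherian, it contains all modules. Exactness at $N$ and at
$C^0(N)$ now follows from that of the Amitsur complex.

Let $h(N)$ be the cohomology at $\hat C^1(N)$. By the long exact sequence and
what was just proven, $h$ is left exact. We show that it vanishes in three
steps.

Suppose $N=\kappa$ is a residue field. A cocycle $c$ defines an infinitesimal
descent datum $\bigl(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\bigr)$ on
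$G^2$. By lemma \ref{lem:field}, $c$ is a cocycle of $C^\bullet(\kappa)$, and
so a coboundary. By left exactness $h(\La'/\fp)=0$ for all primes $\fp$, and
then $h(N)=0$ for all finitely generated $N$.

Next suppose $\fa N=0$. We claim that \emph{a cocycle $c\in\hat C^1(N)$ that
vanishes modulo $I(1)^q$ is zero.} If not, its leading term $\sigma$ is a
nonzero cocycle of the graded complex, of some degree $k\ge q$. In terms of
\eqref{eq:grT}, with $M=N\tens_{\La'}\La$, this says that
\[
  \sigma(\xi+\eta)=\sigma(\xi)+\sigma(\eta),
\]
where $\xi$ and $\eta$ stand for two copies of $\Omega_0$. To see that such a
$\sigma$ is zero we may, by Lazard's theorem, replace $\Omega_0$ by a free
module. Then $\sigma=\sum n_K\xi^K$ with $n_K\in M$, $K<q$ and $|K|=k\ge q$.
Each such $K$ is a sum $K_1+K_2$ of nonzero multi-indices with disjoint
supports. Comparing coefficients of $\xi^{K_1}\eta^{K_2}$ gives $n_K=0$, and
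the claim is proven.

Finally let $N$ be arbitrary. Since $\fa$ is nilpotent we may assume
$\fa N=0$. Given a cocycle $c\in\hat C^1(N)$, choose a finitely generated
$N_1\subset N$ such that $c$ modulo $I(1)^q$ comes from $C^1(N_1)$. By the
claim, the image of $c$ in $\hat C^1(N/N_1)$ is zero. Thus $c$ is a cocycle
of $\hat C^\bullet(N_1)$, and it is a coboundary by the first step.
\end{proof}

The next corollary will be used to descend stratifications. We regard a
$B'(r)$-module as a $B'(2r+1)$-module by means of the map
$\{0,\dots,2r+1\}\to\{0,\dots,r\}$ of reduction modulo $r+1$. Let $\iota_1$,
$\iota_2$ be its sections $i\mapsto i$ and $i\mapsto i+r+1$.

\begin{cor}\label{cor:equalizer}
If $N$ is a $B'(r)$-module killed by a power of $I'(r)$, the sequence
\[
  0\to N\to(N\tens_{B'(r)}B(r))^\wedge
  \xrightarrow{\iota_1-\iota_2}(N\tens_{B'(2r+1)}B(2r+1))^\wedge
\]
is exact.
\end{cor}
\begin{proof}
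All terms are exact in $N$, so we may assume $I'(r)N=0$. The last two terms
are then $\hat C^r(N)$ and $\hat C^{2r+1}(N)$. The first map is injective,
since its composite with $\hat C^r(N)\to C^0(N)$ is.

Suppose $\iota_1t=\iota_2t$. Apply the map of index sets that is the identity
on the first block $\{0,\dots,r\}$ and sends the second block to $0$. We find
that $t$ is the image of some $u\in C^0(N)$. Next collapse each block to a
point. We find that the two images of $u$ in $\hat C^1(N)$ agree, so that
$u\in N$ by the proposition.
\end{proof}

\subsection{Effectivity.}
We can now prove that infinitesimal descent data are effective.

\begin{thm}\label{thm:inf}
The functors $N\mapsto N\tens_{\La'}\La$ and $H$ are inverse equivalences
between $\La'$-modules and $\La$-modules with an infinitesimal descent datum.
\end{thm}
\begin{proof}
Proposition \ref{prop:amitsur} shows that $H(N\tens_{\La'}\La)=N$.

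We next show that $M\ne0$ implies $H(M)\ne0$. Let $\fp\subset\La'$ be maximal
among the annihilators of nonzero elements of $M$; it is prime. Elements of
$\La'$ act by endomorphisms of the datum and $\fp$ is finitely generated, so
the submodule $M_1$ killed by $\fp$ is a subobject. It is torsion-free over
$\La'/\fp$, and thus a subobject of $M_1\tens_{\La'}\kappa(\fp)$. The latter
has a nonzero horizontal element, by lemma \ref{lem:field} and flat descent.
Clearing denominators gives one in $M_1$.

Now let $N=H(M)$ and consider $u:N\tens_{\La'}\La\to M$. Its kernel has no
nonzero horizontal elements, so $u$ is injective. Suppose $x\in M$ has
horizontal image in the cokernel. By proposition \ref{prop:AR}, the element
$c=\theta(x)-x\tens1$ lies in $\hat C^1(N)$. The cocycle condition gives
\[
  p_{02}^*c=p_{01}^*c+\chi_{01}(p_{12}^*c)
\]
in $(M\tens_\La T(2))^\wedge$, which contains $\hat C^2(N)$. Since $\chi$ is
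the canonical datum on $N\tens_{\La'}\La$, this says that $c$ is a cocycle.
By proposition \ref{prop:amitsur} there is a $y\in N\tens_{\La'}\La$ with
$c=\theta(y)-y\tens1$. Then $x-y\in H(M)$, so $x$ is in the image of $u$.
Thus the cokernel has no nonzero horizontal elements either, and $u$ is an
isomorphism.
\end{proof}

\section{Stratifications}\label{sec:strat}

From now on $(\fa,\fb,\alpha)$ is an $m$-PD-structure on $\cS$ with
$p\in\fa$, as in \cite[\S4.5]{Cr}. We may replace $\fb$ by $\fb+(p)$. Then
$(\fb,\alpha)$ is a PD-ideal whose divided powers extend the canonical ones
of $(p)$, and $\fa^{(p^m)}\subset\fb\subset\fa$. The ideal $\fa$ is
topologically nilpotent, and $(\fa,\fb,\alpha)$ is also an
$(m+s)$-PD-structure.

\subsection{The category $\Str^{(m)}$.}
Let $(C,\fc,\gamma)$ be a PD-algebra over $(R,\fb,\alpha)$. The $x\in C$ with
$x^{p^m}\in\fc$ form an ideal containing $\fa C$. For such $x$, and
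$k=p^mh+j$ with $0\le j<p^m$, one sets $x^{\{k\}_m}=x^j\gamma_h(x^{p^m})$. We
omit $m$ when it is understood. By \cite[1.3.6]{B1},
\begin{equation}\label{eq:PD}
\begin{gathered}
  (cx)^{\{k\}}=c^kx^{\{k\}},\qquad
  x^{\{i\}}x^{\{j\}}\in\bZ\,x^{\{i+j\}},\\
  (x+y)^{\{k\}}\in\sum_{i+j=k}\bZ_{(p)}\,x^{\{i\}}y^{\{j\}}.
\end{gathered}
\end{equation}
A product $\prod x_\nu^{\{k_\nu\}}$ is a \emph{divided monomial} of degree
$\sum k_\nu$ in the $x_\nu$.

Suppose $\Spf A\to\Spf R$ is regular. By flatness $\alpha$ extends to $A$.
Call an ideal of definition $J$ \emph{admissible} if $\alpha$ extends to
$\La=A/J$. A PD-structure on a noetherian ring descends modulo all large
powers of a given ideal, by the Artin--Rees lemma (see the end of
\cite[\S3.1]{Cr}). Admissible ideals are therefore cofinal.

For admissible $J$, define $B(r)$ and $I(r)$ as in \S\ref{sec:inf}. Following
\cite[\S1.4]{B1}, let $P_{(m)}(r)$ be the PD-envelope over $(R,\fb,\alpha)$
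of the ideal
\[
  I(r)^{(p^m)}+\fb B(r)\subset B(r).
\]
Let $I^{\{n\}}\subset P_{(m)}(r)$ be the ideal generated by the divided
monomials of degree $\ge n$ in elements of $I(r)$, and set
$P^n_{(m)}(r)=P_{(m)}(r)/I^{\{n+1\}}$. These rings are functorial in $\La$
and in the index set $\{0,\dots,r\}$, and they commute with localization of
$\La$. As $J$ is admissible, $P_{(m)}(0)=P^0_{(m)}(r)=\La$.

We note two consequences of \eqref{eq:PD}. In the definition of $I^{\{n\}}$
it suffices to use monomials in a set of generators of $I(r)$. Moreover
$I^{\{n\}}/I^{\{n+1\}}$ is spanned over $\La$ by the divided monomials of
degree $n$ in any set of elements generating $I(r)/I(r)^2$.

\begin{defn}
An \emph{$m$-PD-stratification} of a $\La$-module $M$ is a compatible system
of linear maps $\chi:p_1^*M\to p_0^*M$ over the $P^n_{(m)}(1)$, equal to the
identity for $n=0$, such that $\chi_{01}\chi_{12}=\chi_{02}$ over all
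$P^n_{(m)}(2)$.
\end{defn}

An $\cO_\cX$-module $M$ is \emph{pro-quasicoherent} \cite[\S3.3]{Cr} if its
reductions $M/JM$ modulo ideals of definition are quasicoherent and $M$ is
their limit. To give such a module is to give the compatible system of its
reductions \cite[09B8]{St}. For regular $\cX\to\cS$, an object of
$\Str^{(m)}(\cX/\cS)$ is a pro-quasicoherent module $M$ with an
$m$-PD-stratification of $\Gamma(\Spf A,M/JM)$ for every open affine $\Spf A$
over an open affine of $\cS$ and every admissible $J$, compatibly with
restriction and with change of $J$. These categories have a completed tensor
product, and they form a stack on $\cX$.

\begin{prop}\label{prop:compare}
If $\cX\to\cS$ is quasi-smooth, $\Str^{(m)}(\cX/\cS)$ is equivalent to the
category of pro-quasicoherent left $\hat\D^{(m)}_{\cX/\cS}$-modules.
\end{prop}
\begin{proof}
By \cite[\S3.3]{Cr}, the latter is the category of pro-quasicoherent modules
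stratified with respect to the rings $\cP=\cP^n_{\cX/\cS,(m)}(r)$ of
\cite[\S3.2]{Cr}. Suppose $A$ has local coordinates. Then $\cP$ is a free
$A$-module on the divided monomials of degree $\le n$ in the differences of
the coordinates.

For large $e$ the PD-structure of the noetherian ring $\cP$ descends to
$\cP/J^e\cP$. The $r+1$ maps from $A$ to this quotient factor through
$\La=A/J_1$ for all small admissible $J_1$. The universal property gives a
homomorphism $P^n_{(m)}(r)/J^eP^n_{(m)}(r)\to\cP/J^e\cP$. Its source is
spanned over $A/J^e$ by the monomials that form a basis of its target, so it
is bijective. Thus the rings $P^n_{(m)}(r)$, for variable $J_1$, form the
same pro-object as the $\cP/J^e\cP$, and the two notions of stratification
agree.
\end{proof}

\subsection{Raising the level.}
Let $F:A'\to A$ be a lifting of Frobenius and $J'\subset A'$ admissible. By
flatness $J=J'A$ is admissible, and such $J$ are cofinal. We use the notation
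of \S\ref{sec:inf}. Let $P'(r)$ be the ring of level $m$ attached to $\La'$,
with filtration $I'^{\{n\}}$. Let $P(r)$ be the ring of level $m+s$ attached
to $\La$, with filtration $I^{\{n\}}$. The next proposition is a form,
without coordinates, of Berthelot's calculations in
\cite[\S\S2.2--2.3]{B2}.

\begin{prop}\label{prop:level}
$F$ induces an isomorphism $P'(r)\tens_{B'(r)}B(r)\simeq P(r)$, and
\[
  I^{\{2qn\}}\subset I'^{\{n\}}P(r)+I(r)^nP(r)\subset I^{\{n\}}
\]
for all $n$.
\end{prop}
\begin{proof}
We drop the $(r)$. The ideal $I$ is generated by the $\xi=a_i-a_0$. The
elements $a'$ span $\La'$ over $R$, so $I'$ is generated by the
$\xi'=a'_i-a'_0$. By \eqref{eq:xi},
\[
  F(\xi')=\xi^q+\eta,\qquad\eta\in\fa I .
\]
Since $p\in\fb$ and $\fa^{(p^m)}\subset\fb$, we get
$F(\xi')^{p^m}\equiv\xi^{p^{m+s}}$ modulo $\fb B$. Hence
\[
  (I'^{(p^m)}+\fb B')B=I^{(p^{m+s})}+\fb B.
\]
As $B'\to B$ is flat, the divided powers of $P'$ extend to $P'\tens_{B'}B$
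\cite[07H1]{St}. This ring then has the universal property of $P$.

For $\lambda\in\fa$ and $x\in I$ we have
$(\lambda x)^{\{k\}_m}=\lambda^{\{k\}_m}x^k$. So $\eta^{\{k\}_m}\in I^kP$ by
\eqref{eq:PD}. From the definitions,
\[
  \xi^{\{qk+j\}_{m+s}}=\xi^j\,(\xi^q)^{\{k\}_m}\qquad(0\le j<q).
\]
Expanding $(\xi^q+\eta)^{\{k\}_m}$ now gives $F(\xi')^{\{k\}_m}\in I^{\{k\}}$,
which proves the second inclusion.

For the first, consider the multiplicative filtration
$W^n=\sum_{i+j=n}I'^{\{i\}}I^jP$. Expanding $(F(\xi')-\eta)^{\{k\}_m}$ gives
$(\xi^q)^{\{k\}_m}\in W^k$, so that $\xi^{\{qk+j\}_{m+s}}\in W^{k+j}$.
Therefore $I^{\{2qn\}}\subset W^{2n}\subset I'^{\{n\}}P+I^nP$.
\end{proof}

In particular $F$ induces maps $P'^n(r)\to P^n(r)$. Extension of scalars along
them defines a tensor functor $F^*$ from $\Str^{(m)}(\cX'/\cS)$ to
$\Str^{(m+s)}(\cX/\cS)$. On underlying modules it is the completed pullback.

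\section{Frobenius Descent}\label{sec:descent}

\subsection{The descent theorem.}
We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\cS$ be a locally noetherian formal scheme with an $m$-PD-structure
$(\fa,\fb,\alpha)$ such that $p\in\fa$. Let $\cX\to\cS$ be regular, for
instance formally smooth, and let $F:\cX\to\cX'$ be a lifting of the relative
$p^s$th power Frobenius of $X_0/S_0$. Then
\[
  F^*:\Str^{(m)}(\cX'/\cS)\to\Str^{(m+s)}(\cX/\cS)
\]
is a tensor equivalence.
\end{thm}
\begin{proof}
The question is local, and it suffices to prove the equivalence for
stratified modules over $\La'=A'/J'$ and $\La=A/J'A$, for each admissible
$J'$. Put
\[
  Q^{n,k}(r)=P'^n(r)\tens_{B'(r)}B(r)/I(r)^{k+1}.
\]
By proposition \ref{prop:level}, these quotients of $P(r)$ are cofinal with
the $P^n(r)$. An $(m+s)$-PD-stratification $\chi$ of a $\La$-module $M$ may
thus be given over the $Q^{n,k}(r)$.

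\emph{Descent of the module.} We have $Q^{0,k}(r)=T(r)/I(r)^{k+1}$, so $\chi$
restricts to an infinitesimal descent datum. By theorem \ref{thm:inf},
$M=M'\tens_{\La'}\La$ with $M'=H(M)$, and the datum is the canonical one.

\emph{Descent of the stratification.} Fix $n$ and let
$N_r=M'\tens_{\La'}P'^n(r)$, with $\La'$ acting through the factor $0$. This
$B'(r)$-module is killed by $I'(r)^{n+1}$. For $x\in M'$, letting $k$ vary,
we obtain
\[
  t=\chi(p_1^*x)\in(N_1\tens_{B'(1)}B(1))^\wedge .
\]
We claim that $t\in N_1$. Consider the rings
\[
  P'^n(1)\tens_{B'(3)}B(3)/I(3)^{k+1},
\]
formed using reduction of indices modulo $2$. They are quotients of
$Q^{n,k}(3)$, so over them
\[
  \chi_{01}\chi_{13}=\chi_{03}=\chi_{02}\chi_{23}.
\]
The maps from $P(1)$ attached to the pairs $(0,2)$ and $(1,3)$ factor through
$P'(0)\tens_{B'(1)}B(1)=T(1)$. Hence $\chi_{02}$ and $\chi_{13}$ are the
canonical identifications of pullbacks of $M'$. Evaluated on $p_3^*x$, the
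displayed identity therefore says that $\iota_1t=\iota_2t$. The claim follows
from corollary \ref{cor:equalizer}.

The rule $x\mapsto t$ defines a linear map $\chi':p_1^*M'\to p_0^*M'$ over
$P'^n(1)$, whose pullback to every $Q^{n,k}(1)$ is $\chi$. By the same
corollary $N_r$ injects into $(N_r\tens_{B'(r)}B(r))^\wedge$. For $r=1$ this
shows that the $\chi'$ are compatible as $n$ varies and that $\chi'$ is the
identity for $n=0$. For $r=2$ it gives the cocycle condition. Thus $F^*$ is
essentially surjective.

\emph{Descent of morphisms.} The infinitesimal descent datum of an object
$F^*M'$ is the canonical one. By theorem \ref{thm:inf}, a morphism
$F^*M'_1\to F^*M'_2$ is the pullback of a unique linear map $M'_1\to M'_2$.
This map respects the stratifications, by the injectivity just used, applied
to $M'_2$.
\end{proof}

Since $F^*$ is a tensor equivalence, it also identifies the modules over any
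commutative algebra $\mathcal B$ in $\Str^{(m)}(\cX'/\cS)$ with the modules
over $F^*\mathcal B$. In the quasi-smooth case one can moreover allow
arbitrary sheaves of modules:

\begin{cor}
If $F:\cX\to\cX'$ is a lifting of Frobenius between quasi-smooth formal
$\cS$-schemes, $F^*$ is an equivalence from left
$\D^{(m)}_{\cX'/\cS}$-modules to left $\D^{(m+s)}_{\cX/\cS}$-modules. The
same holds for the completed rings, and with coefficient rings as in
\cite[\S4.5]{Cr}.
\end{cor}
\begin{proof}
These are the three theorems of \cite[\S4.5]{Cr}, proven there when
$F_{X_0/S_0}$ is finite. By corollary \ref{cor:finite} it always is.
\end{proof}

\subsection{Two examples.}
In both examples $\cS$ is the spectrum of a field of characteristic $p$, and
$\fa=0$.

\begin{example}\label{ex:sing}
The definitions of $\Str^{(m)}$ and $F^*$ make sense for
$A=k[x]/(x^{p^n}-c)$, where $c\in k$ and $n>m+s$. Here
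$A'=k[y]/(y^{p^n}-c^q)$ and $F(y)=x^q$. The element $z=y^{p^{n-s}}-c$ is
nonzero, and $F(z)=0$. Multiplication by $z$ is an endomorphism of the
stratified module $A'$, because $(y_1-y_0)^{p^{m+1}}=0$ in $P'(1)$. Thus
$F^*$ is not faithful. If $c\notin k^p$ then $A$ is a field, so flatness with
regular fibers is not enough for theorem \ref{thm:main}.
\end{example}

\begin{example}\label{ex:dvr}
We use a classical kind of non-excellent ring. Choose $u,w\in\bF_p[[t]]$
algebraically independent over $\bF_p(t)$. Put $g=u^p+tw^p$, $E=\bF_p(t,g)$
and $A=E\cap\bF_p[[t]]$. Then $A$ is a discrete valuation ring with
completion $\bF_p[[t]]$, and it is regular over $\bF_p$. The derivative
$\dot g=w^p$ is transcendental over $E$.

Let $D:P^n_{(m)}(1)\to A$ be $A$-linear, with $n\ge1$, and write
$\xi_a=a_1-a_0$. For any $e$ divisible by $p$, an element $a\in A$ is
congruent modulo $t^e$ to a polynomial $h(t)$, and then
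$\xi_a\equiv\dot h\,\xi_t$ modulo $t^eI(1)+I(1)^2$. By \eqref{eq:PD}, for all
such $e$,
\[
  D(I^{\{n\}})\subset A\,D(\xi_t^{\{n\}})+t^eA,\qquad
  D(\xi_g^{\{n\}})\equiv\dot g^{\,n}D(\xi_t^{\{n\}})\pmod{t^e}.
\]
Since $\dot g^{\,n}\notin E$, the second relation forces
$D(\xi_t^{\{n\}})=0$. The first then gives $D(I^{\{n\}})=0$.

By induction, the ring of operators $\varinjlim_n\Hom_A(P^n_{(m)}(1),A)$ is
just $A$, for every $m$. Frobenius pullback is not an equivalence on
$A$-modules, since it multiplies lengths by $q$. So in theorem \ref{thm:main}
one cannot replace stratified modules by modules over this ring.
\end{example}

\subsection{Descent without a lifting.}
Suppose now that we are given only $\cX$, $\cX'$ and an isomorphism
$X'_0\simeq X_0^{(q)}$. Say that $\fa$ is \emph{topologically
$m$-PD-nilpotent} if, locally, the divided monomials of degree $\ge n$ in
elements of $\fa$ tend to zero uniformly as $n\to\infty$. Berthelot's gluing
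argument \cite[2.1.5, 2.2.5]{B2} applies in our setting.

\begin{prop}\label{prop:glue}
Suppose $\cX$ is regular and $\cX'$ is formally smooth over $\cS$, and that
$\fa$ is topologically $m$-PD-nilpotent. Then $F_{X_0/S_0}$ induces a tensor
equivalence $\Str^{(m)}(\cX'/\cS)\simeq\Str^{(m+s)}(\cX/\cS)$.
\end{prop}
\begin{proof}
By formal smoothness, liftings of Frobenius exist on affine opens
\cite[$0_{IV}$ 19.3.10]{EGA}. Let $F_0,\dots,F_r$ be such liftings. Given an
admissible $J$, choose an admissible $J'$ with all $F_i(J')\subset J$. The
map $(F_0,\dots,F_r):B'(r)\to\La=A/J$ sends $I'(r)$ into $\fa\La$. It
therefore extends to a PD-morphism $P'(r)\to\La$, which kills $I'^{\{n\}}$
for large $n$ by hypothesis. For $r=1$, the stratification of an object $M'$
pulls back to an isomorphism $\tau:F_1^*M'\to F_0^*M'$. The case $r=2$ shows
that these isomorphisms are transitive.

Consider the four maps $x\mapsto F_i(x)_j$ from $\La'$ to $P(1)$, for
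$i,j\in\{0,1\}$. They send $I'(3)$ into the ideal generated by $\fa$ and
$F_0(I'(1))$. So they define a PD-morphism $P'(3)\to P(1)$, which is
continuous for the filtrations by \eqref{eq:PD} and proposition
\ref{prop:level}. Pulling back the cocycle condition along it shows that
$\tau$ respects the stratifications. The local equivalences of theorem
\ref{thm:main} therefore glue.
\end{proof}

We end by showing that over a discrete valuation ring the nilpotence
condition is exactly what is needed. Let $V$ be a complete discrete valuation
ring of mixed characteristic, with algebraically closed residue field $k$ and
$v(p)=1$. For smooth $\cX/V$, proposition \ref{prop:compare} shows that
$\Str^{(m)}(\cX)=\Str^{(m)}(\cX/V)$ does not depend on the $m$-PD-structure
used to define it.

\begin{thm}\label{thm:sharp}
Let $m\ge0$, $s\ge1$ and $\fa=(\varpi)\subset V$ with $0<v(\varpi)\le1$. The
following are equivalent:
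\begin{enumerate}
\item[(i)] $v(\varpi)>1/(p^m(p-1))$.
\item[(ii)] For all smooth formal $V$-schemes $\cX$, $\cX'$ with
$X'_0\simeq X_0^{(q)}$, there is a $V$-linear tensor equivalence
$\Str^{(m)}(\cX')\simeq\Str^{(m+s)}(\cX)$.
\item[(iii)] The same holds for ordinary elliptic curves $\cX$, $\cX'$.
\end{enumerate}
\end{thm}
\begin{proof}
That (i) implies (ii) is due to Berthelot. Indeed $\fb=(\varpi^{p^m},p)$ is
then a PD-ideal and
\[
  v(\varpi^{\{n\}})\ge n\Bigl(v(\varpi)-\frac1{p^m(p-1)}\Bigr),
\]
so proposition \ref{prop:glue} applies. Clearly (ii) implies (iii). Suppose
that (iii) holds and (i) fails. Let $\fc$ be the ideal of elements of
valuation $>1/(p-1)$.

\emph{Reduction to level $0$.} We use the Serre--Tate theory \cite{Ka}. The
liftings of an ordinary elliptic curve $\bar E/k$ to $V$, or to a quotient of
$V$, are classified by a principal unit. This unit is the class of the
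$p$-divisible group as an extension of $\mathbb Q_p/\bZ_p$ by
$\mu_{p^\infty}$, and it equals $1$ exactly when the extension splits. The
formal group of every lifting is $\hat\bG_m$.

Let $E_1$, $E_2$ be the liftings with parameters $1$ and $1+\varpi$. Modulo
$\fa$ both are the constant curve $\bar E\tens_kV/\fa$. This is $X_0^{(q)}$,
where $\cX$ is the canonical lifting of $\bar E^{(1/q)}$. By (iii),
$\Str^{(m)}(E_1)\simeq\Str^{(m)}(E_2)$.

The isogeny $E_i\to Y_i=E_i/\mu_{p^m}$ lifts the relative $p^m$th power
Frobenius modulo $p$. Theorem \ref{thm:main}, for the PD-ideal $(p)$, then
gives a $V$-linear tensor equivalence
\begin{equation}\label{eq:Y}
  \Str^{(0)}(Y_1)\simeq\Str^{(0)}(Y_2)
\end{equation}
(for $m=0$ there is nothing to do). The parameters of $Y_1$ and $Y_2$ are $1$
and $(1+\varpi)^{p^m}$. If $0<v(\epsilon)<1/(p-1)$ then
$v((1+\epsilon)^p-1)=p\,v(\epsilon)$. Hence
\[
  v\bigl((1+\varpi)^{p^m}-1\bigr)=p^mv(\varpi)\le1/(p-1).
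\]
So modulo $\fc$ the $p$-divisible group of $Y_1$ splits and that of $Y_2$
does not. We will deduce from \eqref{eq:Y} that $Y_1\simeq Y_2$ modulo $\fc$,
a contradiction.

\emph{Recovering the universal extension.} Let $C$ be a $V$-algebra in which
$p$ is nilpotent. An object of $\Str^{(0)}(Y_i)$ with an action of $C$ is a
quasicoherent sheaf with integrable connection on $Y_{i,C}/C$. The tensor
product over $C$ of two such objects is a coequalizer, so \eqref{eq:Y}
preserves it. Thus \eqref{eq:Y} identifies the groups of line bundles with
connection on $Y_{1,C}$ and $Y_{2,C}$, functorially in $C$.

The Zariski sheaf associated to the subgroup of bundles of degree zero on the
fibers is the universal vector extension \cite[Ch.~I]{MM}
\[
  0\to\bG_a\to Y_i^\natural\to Y_i\to0 .
\]
A class has degree zero if and only if, at each geometric point, it is
divisible by all powers of a fixed prime $\ell\ne p$. We therefore get an
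isomorphism $\beta:Y_1^\natural\simeq Y_2^\natural$ of $p$-adic formal group
schemes.

\emph{Recovering the curve.} The composite
$\bG_a\to Y_1^\natural\simeq Y_2^\natural\to Y_2$ is zero over $k$, so it
factors through the formal group $\hat\bG_m$ of $Y_2$. It is then given by a
restricted power series $h(T)$ over $V$ with $h(0)=1$ and
$h(T+T')=h(T)h(T')$. Thus $h(T)=\exp(aT)$ for some $a\in V$. The coefficients
$a^n/n!$ tend to zero, which forces $v(a)>1/(p-1)$. Then $a^n/n!\in\fc$ for
all $n\ge1$, so the composite vanishes modulo $\fc$.

The same argument applies to $\beta^{-1}$. Modulo $\fc$, then, $\beta$
identifies the two subgroups $\bG_a$, and so induces an isomorphism
$Y_1\simeq Y_2$.
\end{proof}

\end{document}
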